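\documentclass[aps,pra,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\G}{\mathcal{G}}
\begin{document}

\title{Exact freezing of genuine multipartite entanglement\\ in the doped $t$-$J$ model at all system sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Diagonalization of a sixteen-site $t$-$J$ ring has indicated that the generalized geometric measure (GGM) of the ground state is independent of $J/t$ at low electron density $n$. We prove that the GGM equals $n$ exactly, in density ranges that do not shrink with the system size. On closed-shell rings this holds for every $J/t$ when $n\le1/200$ ($n\le1/1000$ if the density-density term is omitted), and for $J\le2t$ when $n\le1/8$. At large $J/t$ it holds up to densities approaching $1/2$, and on long rings it fails above $n=1/(1+\ln2)\approx0.59$. For $J\le2t$ and low density, the freezing also occurs in every spatial dimension, and on rings it persists for all times after a sudden change of $J$.
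\end{abstract}

\maketitle

\section{Introduction}
Entanglement is a standard probe of cooperative behavior in quantum matter~\cite{horo,amico}, and entanglement shared among many parties is the resource for measurement-based computation~\cite{oneway}. Its amount usually varies with the couplings. Das \emph{et al.}~\cite{das} reported an exception in the doped $t$-$J$ chain. On a ring of sixteen sites, they found that the generalized geometric measure (GGM)~\cite{ggm,wei} grows with the density $n$ along a line that is independent of $J/t$ for $n\lesssim0.5$, and that it peaks near $n=0.6$. They called this adiabatic freezing.

The GGM involves an optimization over exponentially many bipartitions, so it is not evident that this behavior survives in large systems. Doped resonating valence bond ladders are known to be genuinely multipartite entangled~\cite{ladder}, and the GGM has been computed with tensor networks for infinite chains~\cite{tn} and for frustrated bosons~\cite{bose}. Recent numerical work on Hubbard rings concerns a different quantity, the entanglement of extracted spins~\cite{rings}. To our knowledge, freezing has not been proved at any fixed positive density.

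In this work we give such a proof and identify the frozen value as $\G=n$. The result controls all bipartitions and all system sizes. It covers every $J/t$ at small density, densities up to $1/8$ for $J\le2t$, and densities approaching $1/2$ at large $J/t$. It also yields two effects not examined in Ref.~\cite{das}: freezing in higher dimensions, and freezing in real time.

A single site has Schmidt weight $1-n$, so the task is to exclude every cut with a larger weight. We compare such a cut with its translates, an idea borrowed from the connectivity theory of vertex-transitive graphs~\cite{mader}. The comparison forces electrons onto the boundary of the cut, where they can hardly hop across. We then show that the Hamiltonian forbids this.

Section~\ref{model} defines the model, and Sec.~\ref{cuts} analyzes the cuts. Sections~\ref{metal}, \ref{ps} and \ref{all} treat the metallic phase, the phase-separated regime and arbitrary couplings. Section~\ref{conc} concludes.

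\section{Model}\label{model}
We place $M$ electrons on the torus $\mathbb Z_L^d$, with $L\ge3$, $N=L^d$ and $0<n=M/N<1$. The Hamiltonian is $H=T+H_{\rm ex}$, where
\begin{align}
T&=-t\sum_{\av{xy},\sigma}\mathcal P\,(c^\dagger_{x\sigma}c_{y\sigma}+{\rm h.c.})\,\mathcal P,\nonumber\\
H_{\rm ex}&=J\sum_{\av{xy}}(\vec S_x\cdot\vec S_y-v\,\hat n_x\hat n_y).
\end{align}
Here $\mathcal P$ excludes double occupancy, $t>0$, $J\ge0$ and $0\le v\le1/4$. The standard model has $v=1/4$, and the Hamiltonian written in Ref.~\cite{das} has $v=0$. With $\Pi_{xy}$ the singlet projector, the exchange term of a bond is
\begin{equation}
-J\Pi_{xy}+(\tfrac14-v)J\,\hat n_x\hat n_y. \label{ex}
\end{equation}
The boundary conditions may be periodic or twisted. We call a normalized $M$-electron state \emph{uniform} if it is an eigenvector of all lattice translations. Every energy level contains uniform states.

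The GGM of a pure state $\psi$ is
\begin{equation}
\G(\psi)=1-\max_{A:B}\ \max_{\alpha,\beta}|\av{\alpha\otimes\beta|\psi}|^2 ,
\end{equation}
where $A:B$ runs over all bipartitions of the sites and $\alpha,\beta$ are unit vectors. One may treat the sites as qutrits or use the fermionic tensor product. The two conventions differ by signs of amplitudes, and our results hold for both. In a uniform state each site is empty with probability $1-n$, so $\G\le n$.

A \emph{closed-shell ring} has $d=1$, $J>0$ and even $M$, with periodic boundary conditions for $M=2\bmod4$ and antiperiodic ones for $M=0\bmod4$~\cite{ogata}. Its sign structure is well known~\cite{marshall,wangye}. In the sector $S^z=0$, order the creation operators by position, and attach a factor $-1$ to each down spin in an odd place of this ordering. Every spin exchange then has matrix element $-J/2$, and every hop has $-t$. For a hop across the boundary, the fermion sign $-1$, the spin sign $(-1)^{M/2}$ and the boundary sign $(-1)^{M/2+1}$ multiply to one. By the Perron--Frobenius theorem, the lowest state is unique and strictly positive in this basis. It overlaps a product of singlets on consecutive electrons, so it is a singlet and is the unique ground state. In particular it is uniform.

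For a uniform state, let $u(X)^2$ be the probability that the set of occupied sites is $X$, with $u\ge0$. We regard $u$ as a translation-invariant state of hard-core bosons and write $\av{O}_u=\av{u|O|u}$, also for unnormalized vectors. For a bond $b$, let $P_b$ project onto the configurations with exactly one of its sites occupied, and let $K_b$ move that particle to the other site. Then $K_b\le P_b$. The numbers
\begin{equation}
\zeta=\tfrac12\av{P_b}_u,\qquad \kappa=\av{K_b}_u,\qquad D=2\zeta-\kappa\ge0
\end{equation}
depend only on the direction of $b$. The occupation patterns $10$ and $01$ each have probability $\zeta$, and $11$ has probability $n-\zeta$. By the Cauchy--Schwarz inequality, the hopping energy of the bond in $\psi$ is at least $-t\kappa$.

\section{Bipartitions with a large Schmidt coefficient}\label{cuts}
Fix a uniform state and a cut $A:B$ with $|A|\le N/2$. Let $\sqrt\lambda$ be the largest Schmidt coefficient of $u$ across this cut. Taking moduli, and applying Cauchy--Schwarz to the spin sums, shows that $|\av{\alpha\otimes\beta|\psi}|^2\le\lambda$ for all product states. We call the cut \emph{critical} if $\lambda>1-n$. If there is no critical cut, then $\G=n$.

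Suppose that the cut is critical. The coefficient matrix of $u$ is nonnegative and block diagonal in the number $N_A$ of particles in $A$. Its leading Schmidt vectors, from now on denoted $\alpha$ and $\beta$, can therefore be taken nonnegative with a definite value $N_A=k$. We have $\lambda\le\Pr(N_A=k)$. Since a nonempty set of sites is vacant with probability at most $1-n$, it follows that $0<k<M$. Write
\begin{equation}
u=f+g,\qquad f=\sqrt\lambda\,\alpha\otimes\beta,\qquad \|g\|^2=1-\lambda<n .
\end{equation}
For any operator $O$ acting on $A$ alone or on $B$ alone, $\av{f|O|g}=0$, and so
\begin{equation}
\av{O}_u=\av{O}_f+\av{O}_g. \label{split}
\end{equation}
In the rest of this section we assume $n\le1/8$ and put
\begin{equation}
z_*=\sqrt{\tfrac89(1-n)(1-4n)}\ \ge\sqrt{7/18}.
\end{equation}

\textbf{Lemma 1.} \emph{For a critical cut there is a nearest-neighbor vector $e$ such that $W=A\setminus(A+e)$ contains a particle with probability at least $(1+z_*)/2$.}

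\emph{Proof.} For a translation $s$, let $W_s=A\setminus(A+s)$ and $Y_s=(A+s)\setminus A$. Let $w_s$ be the probability that $W_s$ contains a particle. Since $Y_s=W_{-s}+s$, the corresponding probability for $Y_s$ is $w_{-s}$. Put $z_s=1-w_s-w_{-s}$. We first show that $|z_s|\ge z_*$ for every $s$.

Let $a_0^2$, $a_1^2$ and $m$ be the probabilities that neither, both, or exactly one of $W_s$ and $Y_s$ contains a particle. Then $a_0^2-a_1^2=z_s$ and $a_0^2+a_1^2=1-m$. In the third event $N_A\ne N_{A+s}$. Its intersection with one of the events $N_A=k$ and $N_{A+s}=k$ therefore has probability at most $m/2$.

Suppose this holds for $A$; the other case is identical, using the translated Schmidt vectors. Split $\alpha$ according to whether $W_s\subset A$ is vacant, and split $\beta$ according to whether $Y_s\subset B$ is vacant. Cauchy--Schwarz in the four resulting sectors gives
\begin{equation}
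\sqrt\lambda\le\left\|\begin{pmatrix}a_0&b_0\\ b_1&a_1\end{pmatrix}\right\|
\end{equation}
for some $b_0,b_1\ge0$ with $b_0^2+b_1^2=m/2$. The squared norm equals $\frac12(1-\frac m2+\sqrt\Delta)$, where
\[
\Delta=z_s^2+m(1-m)+\tfrac14m^2+4a_0a_1y-y^2
\]
and $y=2b_0b_1\le m/2$. The Frobenius norm gives $\lambda\le1-m/2$, so $m\le1/4$. Now $4a_0a_1\le2(1-m)$, and $2(1-m)y-y^2$ increases on $[0,m/2]$. Hence $\Delta\le z_s^2+2m(1-m)$. With $\mu=\frac12-m$, Cauchy--Schwarz gives
\[
2\lambda\le\tfrac34+\tfrac\mu2+\sqrt{z_s^2+\tfrac12-2\mu^2}
\le\tfrac34+\tfrac34\sqrt{1+2z_s^2}.
\]
Thus $z_s^2\ge\frac89\lambda(4\lambda-3)\ge z_*^2$, as claimed.

Next, $W_{s+s'}\subset W_s\cup(W_{s'}+s)$, so $w_{s+s'}\le w_s+w_{s'}$. If $z_s,z_{s'}\ge z_*$, then $z_{s+s'}\ge2z_*-1>-z_*$, and hence $z_{s+s'}\ge z_*$. The translations with $z_s\ge z_*$ therefore form a subgroup.

A particle in $A$ lies in $W_s$ for $N-|A|\ge N/2$ values of $s$, and $\Pr(N_A\ge1)\ge\lambda$. The average of $z_s$ over $s$ is thus at most $1-\lambda<z_*$. So the subgroup is proper and misses some nearest-neighbor vector $e$. Then $w_e+w_{-e}\ge1+z_*$, and either $e$ or $-e$ has the required property. $\blacksquare$

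The bonds $b=\{x,y\}$ with $x\in W$ and $y=x-e$ are disjoint and cross the cut. For these bonds define
\[
\rho_x=\av{\hat n_x}_f,\qquad r_b=\rho_x+\rho_y,\qquad \Phi_b=\av{f|K_b|u}.
\]
Let $r$ and $\Phi$ be the averages of $r_b$ and $\Phi_b$ over the $|W|$ bonds, and let $\zeta,\kappa,D$ refer to the direction $e$. Put
\begin{equation}
R=|W|r,\qquad q=\sqrt{\frac{n-\zeta}{\lambda}},\qquad \eta=\sqrt{\frac nR+\frac n{2\lambda}}.
\end{equation}

\textbf{Lemma 2.} \emph{For a critical cut,}
\begin{gather}
R\ge1+z_*-2n, \label{R}\\
\Phi\le\eta r, \label{flux}\\
\av{P_b}_f\le r_b,\qquad \av{f|P_b|u}\ge(1-q)r_b, \label{edge}\\
\zeta\le\Big(1+\frac n{4\lambda}\Big)r, \label{zeta}\\
\kappa\le2\eta r+\min\{r,\ 2\zeta-(1-2q)r\}. \label{kappa}
\end{gather}

\emph{Proof.} Each of $W\subset A$ and $W-e\subset B$ contains a particle with probability at least $(1+z_*)/2$. By Eq.~\eqref{split}, $g$ contributes less than $n$ to each probability, and $f$ contributes at most the sum of $\rho$ over the set. Adding the two bounds gives Eq.~\eqref{R}.

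Write $\sum_bK_b=K_++K_-$, where $K_+=\sum_b a_xa_y^\dagger$ moves a boson from $A$ to $B$. Since $f$ is a product,
\begin{align*}
\|K_+f\|^2&=\lambda\sum_{b,b'}\av{a_x^\dagger a_{x'}}_\alpha\av{a_ya_{y'}^\dagger}_\beta\\
&\le\sum_b\rho_x+\frac1\lambda\Big(\sum_b\sqrt{\rho_x\rho_y}\Big)^2 .
\end{align*}
Here we used $\av{a_ya_y^\dagger}\le1$ for $b=b'$, and Cauchy--Schwarz for $b\ne b'$. The analogous bound holds for $K_-$. The vectors $f$, $K_+f$ and $K_-f$ have different values of $N_A$. Therefore
\[
\sum_b\Phi_b=\av{(K_++K_-)f|g}\le\sqrt{n\,(R+R^2/2\lambda)},
\]
which is Eq.~\eqref{flux}.

We have $P_b=\hat n_x+\hat n_y-2\hat n_x\hat n_y$ and $\av{f|\hat n_x+\hat n_y|u}=r_b$. Moreover,
\[
0\le\av{f|\hat n_x\hat n_y|u}\le\sqrt{\rho_x\rho_y/\lambda}\,\sqrt{n-\zeta}\le qr_b/2 .
\]
This gives Eq.~\eqref{edge}.

For the projector $Q=(1-\hat n_x)(1-\hat n_y)$ we have
\[
1-n-\zeta=\av{Q}_u\ge2\av{f|Q|u}-\av{Q}_f\ge\lambda-r_b-\frac{r_b^2}{4\lambda}.
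\]
Since $\lambda>1-n$, this gives $\zeta\le r_b+r_b^2/4\lambda$. Either $r_b\ge\zeta$ or $r_b<\zeta\le n$, and in both cases $\zeta\le(1+n/4\lambda)r_b$. Averaging gives Eq.~\eqref{zeta}.

Finally, $\kappa=2\Phi_b+\av{K_b}_g\le2\Phi_b+\av{P_b}_g$. By Eq.~\eqref{split},
\[
\av{P_b}_g\le\av{2-\hat n_x-\hat n_y}_g=2(1-\lambda)-2n+r_b\le r_b .
\]
By Eq.~\eqref{edge},
\[
\av{P_b}_g=2\zeta-2\av{f|P_b|u}+\av{P_b}_f\le2\zeta-(1-2q)r_b .
\]
Averaging both bounds gives Eq.~\eqref{kappa}. $\blacksquare$

\section{Freezing in the metallic phase}\label{metal}
For $J\le2t$, low energy alone enforces freezing. Define the excess energy per site as
\begin{equation}
\delta=\frac{\av{H}}{tN}+2dn .
\end{equation}

\textbf{Theorem 1.} \emph{Let $J\le2t$ and $n\le1/8$. In any dimension, every uniform state with $\delta\le\pi^2n/192$ has $\G=n$.}

\emph{Proof.} Let $p=\av{\Pi_{xy}}$ for a bond in a given direction. By Eq.~\eqref{ex}, this direction contributes to $\delta$ at least
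\[
2n-\kappa-2p=D+2(n-\zeta-p).
\]
Three occupied sites in a row satisfy $\Pi_{12}+\Pi_{23}\le3/2$, so $2p\le2(n-\zeta)-\frac12\Pr(111)$. Also
\[
\Pr(111)=\Pr(11)-\Pr(110)\ge n-2\zeta .
\]
Each direction thus contributes at least $D+n\tau\ge0$, where $\tau=\max\{0,\frac12-\zeta/n\}$. With $c=\pi^2/192$, we conclude that in every direction
\begin{equation}
D\le(c-\tau)n,\qquad \zeta\ge(\tfrac12-\tau)n,\qquad 0\le\tau\le c. \label{Dbound}
\end{equation}

Suppose that there is a critical cut. Cauchy--Schwarz for the positive operator $P_b-K_b$, together with Eq.~\eqref{edge}, gives
\[
(1-q)r_b-\Phi_b\le\av{f|P_b-K_b|u}\le\sqrt{r_bD}.
\]
Averaging over the bonds and using Eq.~\eqref{flux},
\begin{equation}
1\le\eta+q+\sqrt{D/r}. \label{crit}
\end{equation}
We bound the three terms using $n\le1/8$ and $\lambda>7/8$. Equation~\eqref{R} gives $R\ge1.3736$, so $\eta\le0.4031$. Equations~\eqref{zeta} and \eqref{Dbound} give
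\begin{align*}
q&\le\sqrt{(1+2\tau)/14}\le0.2673\,(1+\tau),\\
\sqrt{D/r}&\le\sqrt{\frac{29}{28}\,\frac{c-\tau}{1/2-\tau}}\le0.3264\,(1-\tau).
\end{align*}
The last step uses $(1-2\tau)(1-\tau)^2\ge1-4\tau\ge1-\tau/c$. The right side of Eq.~\eqref{crit} is therefore at most $0.9968$, a contradiction. $\blacksquare$

\textbf{Corollary.} \emph{Let $J\le2t$. Then $\G=n$ in each of the following cases.}

\emph{(a) The ground state of a closed-shell ring with $n\le1/8$.}

\emph{(b) Any uniform ground state on a periodic $d$-dimensional torus with $n\le(800d)^{-d/2}$.}

\emph{(c) The state in (a), at every time after $J$ is suddenly changed to $J'\le2t$, provided that $J'\ge J$ or $n\le\frac18\sqrt{1-J/2t}$.}

\emph{Proof.} (a) Hard-core bosons on the ring have a positive ground state with energy $E_F=-2t\sin(\pi n)/\sin(\pi/N)$~\cite{lsm}. Use it as a spin-independent trial amplitude in the signed basis of Sec.~\ref{model}. The hopping energy is $E_F$. Two adjacent electrons form a singlet with probability at least $1/2$, so the exchange energy is not positive. The ground energy thus satisfies $E_0\le E_F$, and
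\begin{equation}
\delta\le2n-\frac2\pi\sin\pi n\le\frac{\pi^2n^3}3\le\frac{\pi^2n}{192}. \label{delta}
\end{equation}

(b) Use a fully polarized Slater determinant of $M$ plane waves with all momentum components bounded by $\pi\lceil M^{1/d}\rceil/L$. Put $C_e=\av{c^\dagger_{x\uparrow}c_{x+e,\uparrow}}$ and $\delta_e=2(n-{\rm Re}\,C_e)$. The sum of $\delta_e$ over the $d$ directions is at most $4d\pi^2n^{1+2/d}\le\pi^2n/200$. The exchange energy of a bond is at most $\frac t2(n^2-|C_e|^2)\le tn\delta_e/2$. Since $n<0.04$, we get $\delta\le1.02\,\pi^2n/200<\pi^2n/192$.

(c) The evolution preserves uniformity and the new excess energy $\delta'$. Initially $\av{T}\ge E_F\ge E_0$, so $\av{H_{\rm ex}}\le0$. Hence $\delta'\le\delta$ if $J'\ge J$.

For any $J'$ we have $\delta'\le\delta_T$, where $\delta_T=\av{T}/tN+2n$ in the initial state. Now $\delta_T\ge2(n-\zeta)$ and $\av{H_{\rm ex}}\ge-JN(n-\zeta)$, so $\delta\ge(1-J/2t)\delta_T$. Equation~\eqref{delta} and the assumption on $n$ then give $\delta'\le\pi^2n/192$. $\blacksquare$

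\section{Freezing in the phase-separated regime}\label{ps}
From here on $d=1$. At large $J/t$ the electrons gather into clusters, that is, maximal runs of occupied sites~\cite{ekl,ogata,moreno}. The mean number of clusters is $N\zeta$. We bound it in terms of
\begin{equation}
\gamma=v+\frac{2\sqrt3-3}4>v+0.116 .
\end{equation}

\textbf{Lemma 3.} \emph{Every uniform ground state on a ring satisfies}
\begin{equation}
\gamma J\,(\zeta-1/N)\le t\kappa. \label{clusters}
\end{equation}

\emph{Proof.} Let $F_\ell$ be the lowest exchange energy of a fully occupied open chain of $\ell$ sites. We first show that
\begin{equation}
F_{\ell+\ell'}\le F_\ell+F_{\ell'}-\gamma J. \label{join}
\end{equation}
Let $\chi$ be the product of purifications of rotation-invariant ground-state mixtures of the two chains. Let $Z=\vec S\cdot\vec S'$ couple the two end spins that are to be joined. Since $Z^2=\frac3{16}-\frac12Z$, we have $\av{Z}_\chi=0$, $\av{Z^2}_\chi=\frac3{16}$ and $\av{Z^3}_\chi=-\frac3{32}$.

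Let $H_1$ be the Hamiltonian of the first chain, and let $\vec S_2$ be the neighbor of $\vec S$ in it. Then
\begin{align*}
\av{Z(H_1-F_\ell)Z}_\chi&=\tfrac14\sum_a\av{S^a(H_1-F_\ell)S^a}_\chi\\
&=-\tfrac14J\av{\vec S\cdot\vec S_2}_\chi\le\tfrac3{16}J .
\end{align*}
For $\ell=1$ the left side is zero. The same bound holds for the second chain. On the span of $\chi$ and $Z\chi$, the joined Hamiltonian minus $F_\ell+F_{\ell'}-vJ$ is thus bounded above by
\[
J\begin{pmatrix}0&\sqrt3/4\\ \sqrt3/4&3/2\end{pmatrix}.
\]
Its lower eigenvalue is $-J(2\sqrt3-3)/4$, which proves Eq.~\eqref{join}.

Applying Eq.~\eqref{join} to the clusters of each configuration gives
\[
E_0\ge-tN\kappa+F_M+\gamma J(N\zeta-1).
\]
A single cluster at a fixed position gives $E_0\le F_M$. $\blacksquare$

Since $\kappa\le2\zeta$, for $\gamma J>2t$ the lemma gives
\begin{equation}
N\zeta-1\le\nu,\qquad \nu=\frac{2t}{\gamma J-2t}. \label{nu}
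\end{equation}

\textbf{Theorem 2.} \emph{Let $\gamma J>2t$, and consider uniform ground states on a ring.}

\emph{(a) If $\sqrt{n+2/N}+\sqrt\nu\le\sqrt{1-n}$, then $\G=n$.}

\emph{(b) As $N\to\infty$ with $M/N\to n\in(0,1)$, we have $\limsup\G\le1-n\ln2$. The law $\G=n$ therefore fails for $n>1/(1+\ln2)$.}

\emph{Proof.} (a) The hypothesis implies $N>2M$. Suppose that there is a critical cut, with $\alpha$, $\beta$ and $0<k<M$ as in Sec.~\ref{cuts}. By Eq.~\eqref{nu}, configurations with several clusters have total probability at most $\nu$. Each arc $X_j=\{j,\dots,j+M-1\}$ has amplitude at most $N^{-1/2}$. Hence
\begin{equation}
\sqrt\lambda\le\sqrt\nu+N^{-1/2}\sum_j\alpha(X_j\cap A)\,\beta(X_j\cap B). \label{arcs}
\end{equation}
Only arcs with $|X_j\cap A|=k$ contribute. Group them into $A$-classes, on which $X_j\cap A$ is constant, and into $B$-classes, defined in the same way.

The arcs of a class share a site. An arc lying between two of them contains their intersection and is contained in their union, so it belongs to the same class. Each class is thus a run of consecutive $j$. An $A$-class has at most $M-k+1$ members, and a $B$-class has at most $k+1$. Two distinct arcs cannot share both classes. An arc in the interior of one of its classes is therefore alone in the other.

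We now apply a Schur test. Give an arc the weight $\theta_j=1$ if it is alone in its $B$-class. Otherwise give it $\theta_j=M+2$ if it is alone in its $A$-class, and $\theta_j=(k+3)/2$ if it is not. Then
\begin{align*}
\sum_{A\text{-class}}\theta_j&\le(M-k-1)+(k+3)=M+2,\\
\sum_{B\text{-class}}\theta_j^{-1}&\le\max\Big\{1,\ \frac{k-1}{M+2}+\frac4{k+3}\Big\}=1,
\end{align*}
where the last step uses $k(M-k)\ge M-1$. By Cauchy--Schwarz with these weights, the sum in Eq.~\eqref{arcs} is at most $\sqrt{M+2}$. So $\lambda\le1-n$, a contradiction.

(b) By Eq.~\eqref{nu}, $\zeta$ and $\kappa$ are $O(1/N)$. Equation~\eqref{ex} and $E_0\le F_M$ then give
\[
-Jp+(\tfrac14-v)Jn\le F_M/N+O(1/N).
\]
The exact energy of the Heisenberg chain is $\lim F_M/M=-J(\ln2-\frac14+v)$~\cite{hulthen}. Hence $\liminf p\ge n\ln2$. The reduced state of two adjacent sites has an eigenvalue at least $p$, so $\G\le1-p$. $\blacksquare$

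For long rings and $J/t\to\infty$, the law $\G=n$ thus holds for $n<1/2$ and fails for $n>0.591$. These values agree with the end of freezing and the position of the peak seen in Ref.~\cite{das}.

\section{Freezing for all couplings}\label{all}
The intermediate couplings include the superconducting and spin-gap phases~\cite{ogata,moreno}. We treat them without assuming anything about the phase diagram, by showing that a hop rarely reduces the ground-state amplitude by a large factor. For a bond $b$, let $\tilde u(X)$ be the value of $u$ after the contents of its two sites are swapped.

\textbf{Lemma 4.} \emph{The ground state of a closed-shell ring satisfies}
\begin{equation}
I\equiv\sum_{X:\,P_b=1}\frac{u(X)^3}{\tilde u(X)}\le2\kappa+\frac{2J}t\,\zeta. \label{I}
\end{equation}

\emph{Proof.} Work in the signed basis, where $\psi(\omega)>0$. The term $h_y$ of $H$ on the bond $\{y,y+1\}$ changes only the labels of those two sites, and its off-diagonal elements are nonpositive. Let $b=\{x,x+1\}$. Define $\tilde\psi$ from $\psi$ by swapping the two sites when exactly one is occupied. Put
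\[
I_\psi=\sum_{P_b=1}\psi^3/\tilde\psi,\qquad \kappa_\psi=\sum_{P_b=1}\psi\tilde\psi\le\kappa .
\]
H\"older's inequality for the spin sums gives $I\le I_\psi$.

The local energies $\mathcal E_y=(h_y\psi)/\psi$ add up to $E_0$ at every configuration. Therefore
\[
\sum_yU_y=0,\qquad U_y=\sum_\omega(\tilde\psi^2-\psi^2)\,\mathcal E_y .
\]
For a bond disjoint from $b$, the arithmetic-geometric mean inequality, applied to each pair of off-diagonal elements, gives
\[
\sum_\omega\tilde\psi^2\mathcal E_y\le\av{\tilde\psi|h_y|\tilde\psi}=\av{\psi|h_y|\psi}.
\]
So $U_y\le0$ for these bonds, and $U_{x-1}+U_x+U_{x+1}\ge0$. Only configurations with $P_b=1$ contribute to these three terms. On them $\mathcal E_x=-t\tilde\psi/\psi$, so $U_x=-t(I_\psi-\kappa_\psi)$.

Consider $y=x+1$. The hopping term and $-J\Pi$ have only nonpositive entries, so we may drop their contribution weighted by $\tilde\psi^2$. A hop across this bond always changes the value of $P_b$, so exactly half of its hopping energy comes from $P_b=1$. Using Eq.~\eqref{ex}, and listing occupations of the sites $x,x+1,x+2$, we get
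\begin{align*}
U_{x+1}\le{}&\tfrac12t\kappa_\psi+J\Pr(011)\\
&+(\tfrac14-v)J\,[\Pr(101)-\Pr(011)].
\end{align*}
Both probabilities are at most $\zeta$, so $U_{x+1}\le\frac12t\kappa_\psi+J\zeta$. The same bound holds for $U_{x-1}$. Adding the three terms gives $tI_\psi\le2t\kappa_\psi+2J\zeta$. $\blacksquare$

\textbf{Theorem 3.} \emph{For every $J/t>0$ and every size, the ground state of a closed-shell ring has $\G=n$ if $n\le1/1000$. For $v=1/4$ it suffices that $n\le1/200$.}

\emph{Proof.} Suppose that $n\le1/200$ and that there is a critical cut. Lemma 2 gives $R\ge1.92$, and its inequalities remain valid when $q$ and $\eta$ are replaced by upper bounds. We take $(q,\eta)=(0.071,0.072)$ in general, and $(q,\eta)=(0.032,0.032)$ when $n\le1/1000$.

Apply H\"older's inequality to
\[
fu=(f\tilde u)^{1/3}\,(u^3/\tilde u)^{1/3}\,(f^2)^{1/3},
\]
summed over the bonds of Lemma 2 and over the configurations with $P_b=1$. With Eqs.~\eqref{flux} and \eqref{edge}, this gives $(1-q)^3r^3\le\Phi Ir\le\eta r^2I$. By Lemma 4,
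\begin{equation}
(1-q)^3\le\frac{2\eta}r\Big(\kappa+\frac{J\zeta}t\Big). \label{holder}
\end{equation}

We eliminate $J$ using Lemma 3. Put $y=\zeta/r$, $c_1=1-2q-2\eta$ and $c_2=1/(2R)$, and note that $c_1>2c_2$. Equation~\eqref{kappa} reads
\[
0\le\kappa/r\le\min\{1+2\eta,\ 2y-c_1\},
\]
so $y>c_2$. Since $|W|\le N/2$, we have $1/N\le c_2r$. Equation~\eqref{clusters} now gives
\[
\frac{J\zeta}{tr}\le\frac1\gamma\,\frac{y\,\min\{1+2\eta,\ 2y-c_1\}}{y-c_2}.
\]
Because $c_1>2c_2$, the right side increases for $c_1/2\le y\le1-q$. It decreases for larger $y$. Its value at $y=1-q$ is at most $1.39\,(1+2\eta)/\gamma$. Substituting in Eq.~\eqref{holder},
\begin{equation}
(1-q)^3\le2\eta\,(1+2\eta)\Big(1+\frac{1.39}\gamma\Big).
\end{equation}
For $v=1/4$ we have $\gamma>0.366$. The left side then exceeds $0.80$, while the right side is below $0.791$. For $n\le1/1000$ and any $v$ we have $\gamma>0.116$. The left side then exceeds $0.90$, while the right side is below $0.89$. Both cases are contradictory. $\blacksquare$

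\section{Conclusion}\label{conc}
The freezing of genuine multipartite entanglement reported in Ref.~\cite{das} is an exact property of the dilute $t$-$J$ model, and it survives in the thermodynamic limit. No cut has a larger Schmidt weight than a single site, and the weight of a single site is fixed by the density. By Theorem 3, the GGM is unchanged across all the phases met on varying $J/t$ at small density. Theorem 1 extends the effect to low-lying excited states, to higher dimensions and to the dynamics after a quench.

Our bounds do not reach the whole range $n\lesssim1/2$ suggested by the sixteen-site data, except at large $J/t$, and the constants $1/8$, $1/200$ and $1/1000$ are not claimed to be optimal. Theorem 3 also requires closed-shell boundary conditions, whereas Theorems 1 and 2 do not. We have not addressed the two-site entanglement studied in Ref.~\cite{das}. The exact boundary of the frozen region remains open.

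\end{document}
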